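\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tri}{\mathscr{T}}
\newcommand{\manifold}{\mathscr{M}}
\newcommand{\parts}{\mathcal{P}}
\newcommand{\dual}{\Gamma}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\stww}{\operatorname{stww}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the Twin-Width of Triangulated Manifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using only stellar subdivisions, we give a short proof of the theorem of Bonnet and Husz\'ar that a compact smooth $d$-manifold can be triangulated by a simplicial complex whose dual graph has twin-width $d^{O(d)}$. We start from a spanning forest of the dual graph of an arbitrary triangulation and add the other edges one at a time, stretching each until it can be folded onto a path that is already present. The argument applies to all compact triangulable manifolds and gives the bound $(d+1)^2$. We also show that a suitable order of the contractions lowers this to $d+2$.
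\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hard problems about a triangulated manifold become tractable when the dual graph of the triangulation has small treewidth~\cite{BD}. This cannot always be arranged: for every $k$, some closed 3-manifold has only triangulations with dual graph of treewidth greater than~$k$~\cite{HSW}. Bonnet and Husz\'ar discovered that there is no such obstruction for \emph{twin-width}, the graph parameter of Bonnet, Kim, Thomass\'e and Watrigant~\cite{BKTW}. In their theorem, and throughout this paper, a triangulation is a simplicial complex.

\begin{theorem}[{\cite[Theorem 1]{BH25}}]
\label{thm:main}
If $\manifold$ is a compact smooth $d$-manifold, then some triangulation of $\manifold$ has a dual graph whose twin-width is at most $d^{O(d)}$.
\end{theorem}

We know of two earlier routes to Theorem~\ref{thm:main}. The original one~\cite{BH25} embeds $\manifold$ in $\mathbb{R}^{2d}$, uses Whitney's construction to find a triangulation inside a twice subdivided cubical grid, and reduces the problem to the twin-width of grids with diagonals.

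The second route starts from a recent paper of the same authors~\cite{BH26}, who obtain twin-width at most four for \emph{generalized} triangulations. At every face gluing they insert a chain of ``pillows'', each made of two $d$-simplices glued along $d$ facets. They then attach an auxiliary binary tree to the dual graph, contract each chain to a path, and zip that path along the tree, following Berg\'e, Bonnet and D\'epr\'es~\cite{BBD}. For $d\geq 2$ a pillow is not a simplicial complex. To reach Theorem~\ref{thm:main} one can pass to the second barycentric subdivision and transfer the bound, which then becomes $d^{O(d)}$ again.\footnote{This step is not carried out in~\cite{BH26}. It follows from Observation~\ref{obs:quotient} below, applied with parts of size $((d+1)!)^2$, and the inequality $\stww\leq\tww+\Delta$ for graphs of maximum degree $\Delta$~\cite{BGTT}.}

In this work we derive Theorem~\ref{thm:main} from the following statement, in which $\dual(\tri)$ is the dual graph of $\tri$ and $\tww$ stands for twin-width.

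\begin{theorem}
\label{thm:quadratic}
Every triangulation $\tri$ of a compact $d$-manifold has a subdivision $\tri^\ast$ with $\tww(\dual(\tri^\ast))\leq(d+1)^2$.
\end{theorem}

The proof is a single induction. Suppose that a spanning subgraph $G$ of the dual graph is already known to contract well, and that we wish to add an edge whose ends are joined by a path in $G$. We subdivide so that this edge becomes a tube as long as the path. Folding the tube onto the path gives back exactly $G$, and identifies at most $d+1$ vertices at any one place.

The idea of absorbing a long edge into a parallel path comes from~\cite{BBD}, and that of lengthening the dual edges of a triangulation comes from~\cite{BH26}. What we add is a way to lengthen an edge within simplicial complexes, and the use of the dual graph itself as the target of the fold. As a result, the proof needs no auxiliary tree or grid, no barycentric subdivisions, no edge colors, and no prescribed order of contractions within a fold. The two facts about twin-width that it uses are proved below in a few lines. Smoothness serves only to provide some triangulation to start from.\footnote{Nothing is assumed about this triangulation. For $d\geq3$ its dual graph may have arbitrarily large twin-width~\cite[Theorem 3]{BH25}.}

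If one does choose the order of the contractions, the same subdivision gives a linear bound.

\begin{theorem}
\label{thm:linear}
Theorem~\ref{thm:quadratic} holds with $d+2$ in place of $(d+1)^2$.
\end{theorem}

As compact 3-manifolds can be triangulated~\cite{Moise,Bing}, we get a small value for the universal constant of~\cite[Corollary 2]{BH25}.

\begin{corollary}
Every compact $3$-manifold has a triangulation $\tri$ with $\tww(\dual(\tri))\leq5$.
\end{corollary}

\begin{remark}
Our results do not supersede~\cite{BH26}. When generalized triangulations are allowed, that paper achieves a bound independent of $d$, and turns $n$ simplices of dimension $d$ into only $O(dn\log n)$. Our subdivision has $O(d^3n^2)$ of them (Remark~\ref{rem:size}).
\end{remark}

\paragraph{Outline of the paper.}
Section~\ref{sec:prelims} fixes the terminology. Section~\ref{sec:stretch} describes the subdivision that turns a dual edge into a tube, and Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:quadratic}. Section~\ref{sec:linear}, which is not needed for these two theorems, proves Theorem~\ref{thm:linear}.

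\section{Preliminaries}
\label{sec:prelims}

\paragraph{Basic notation.}
Graphs are finite and simple. Manifolds have dimension $d\geq1$, and may be disconnected or have boundary. We write $[d]=\{1,\ldots,d\}$.

\subsection{Contraction sequences and twin-width}

Let $\parts$ be a partition of the vertex set of a graph $G$. The \emph{quotient} $G/\parts$ has the parts as its vertices, and two distinct parts are adjacent if $G$ has an edge between them. A \emph{contraction sequence} of $G$ starts from the partition into singletons and merges two parts at a time until one part remains.

The \emph{twin-width} $\tww(G)$ is the least $w$ such that, throughout some contraction sequence, each part is adjacent but not completely joined to at most $w$ other parts~\cite{BKTW}.\footnote{Such pairs of parts are the red edges in the definition by trigraphs; see~\cite[Section 2.1]{BBD}.} It is easier to count all adjacent parts. The \emph{strict twin-width} $\stww(G)$ is the least $w$ such that all quotients along some contraction sequence have maximum degree at most~$w$~\cite{BGTT}. By definition,
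\[
  \tww(G)\leq\stww(G).
\]
The next two observations are well known, cf.~\cite{BKTW,BGTT}.

\begin{observation}
\label{obs:forest}
A forest of maximum degree at most $\Delta$ has strict twin-width at most~$\Delta$.
\end{observation}

\begin{proof}
Merging a leaf with its neighbor amounts to deleting the leaf. Do this until no edge is left, and then merge the isolated vertices.
\end{proof}

\begin{observation}
\label{obs:quotient}
If $G$ has maximum degree at most $\Delta$ and every part of $\parts$ has at most $k$ vertices, then $\stww(G)\leq\max\{k\Delta,\stww(G/\parts)\}$.
\end{observation}

\begin{proof}
Merge inside the parts of $\parts$, in any order, until $\parts$ is reached. Up to this point every part has at most $k$ vertices, so at most $k\Delta$ edges leave it. Continue with an optimal contraction sequence of $G/\parts$.
\end{proof}

\subsection{Background in topology}

\paragraph{Triangulations.}
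A \emph{triangulation} of a compact $d$-manifold $\manifold$ is a finite geometric simplicial complex $\tri$ whose underlying space is homeomorphic to $\manifold$. We identify each simplex with its set of vertices. The vertices of the \emph{dual graph} $\dual(\tri)$ are the $d$-simplices of $\tri$, and two of them are adjacent if they share a $(d-1)$-face. A $(d-1)$-face lies in at most two $d$-simplices, so $\dual(\tri)$ has maximum degree at most $d+1$. We use the following classical theorem.

\begin{theorem}[{Cairns~\cite{Cairns}, Whitehead~\cite{Whitehead}; see~\cite[Theorem 10.6]{Munkres}}]
\label{thm:exists}
Every compact smooth manifold, with or without boundary, has a triangulation.
\end{theorem}

\paragraph{Subdivisions.}
A \emph{subdivision} of $\tri$ is a simplicial complex with the same underlying space, each simplex of which lies inside a simplex of $\tri$. In particular, it triangulates the same manifold. The basic example is the \emph{stellar subdivision} at a point $p$ in the relative interior of a face $A$. It replaces each $d$-simplex $\mu\supseteq A$ by the $d$-simplices $(\mu\setminus\{v\})\cup\{p\}$ with $v\in A$, and keeps all other $d$-simplices.

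\section{Stretching a dual edge}
\label{sec:stretch}

For $\ell\geq1$, the \emph{tube of length $\ell$} is the graph with vertices $\rho_{i,j}$, where $0\leq i\leq\ell$ and $j\in[d]$, in which each \emph{layer} $L_i=\{\rho_{i,1},\ldots,\rho_{i,d}\}$ is a clique and the remaining edges are the pairs $\rho_{i,j}\rho_{i+1,j}$.

\begin{lemma}
\label{lem:stretch}
Let $\tri$ be a triangulation of a compact $d$-manifold, let $\sigma\tau$ be an edge of $\dual(\tri)$, and let $\ell\geq1$. Then $\tri$ has a subdivision $\tri^+$ whose dual graph arises from $\dual(\tri)$ as follows.
\begin{enumerate}
  \item The vertices $\sigma,\tau$ and the edge $\sigma\tau$ are replaced by a tube of length $\ell$.
  \item The other edges at $\sigma$ are reattached to distinct vertices of $L_0$, and the other edges at $\tau$ to distinct vertices of $L_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=F\cup\{a_0\}$ and $\tau=F\cup\{a_{\ell+1}\}$, where $F=\{f_1,\ldots,f_d\}$. Let $a_1$ be the barycenter of $F$, and choose distinct points $a_2,\ldots,a_\ell$, in this order, on the open segment from $a_1$ to $a_{\ell+1}$. No $d$-simplex of $\tri$ other than $\sigma$ and $\tau$ contains any of $a_1,\ldots,a_\ell$. Let $\tri^+$ result from the successive stellar subdivisions at $a_1,\ldots,a_\ell$ (Figure~\ref{fig:stretch}). They replace $\sigma$ and $\tau$ by the $d$-simplices
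\[
  \rho_{i,j}=(F\setminus\{f_j\})\cup\{a_i,a_{i+1}\}
  \qquad(0\leq i\leq\ell,\ j\in[d]).
\]
Two distinct simplices $\rho_{i,j}$ and $\rho_{i',j'}$ share $d$ vertices exactly when $i=i'$, or when $j=j'$ and $|i-i'|=1$. So they induce a tube in $\dual(\tri^+)$.

A $(d-1)$-face that some $\rho_{i,j}$ shares with a $d$-simplex outside the tube must avoid $a_1,\ldots,a_\ell$. The only $(d-1)$-faces of the $\rho_{i,j}$ that avoid these points are $\sigma\setminus\{f_j\}\subset\rho_{0,j}$ and $\tau\setminus\{f_j\}\subset\rho_{\ell,j}$, for $j\in[d]$. These are precisely the $(d-1)$-faces of $\sigma$ and $\tau$ other than $F$, which gives the second item.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9,font=\small,
  dot/.style={circle,fill,inner sep=1.3pt}]
  \begin{scope}
    \draw (-1.2,0)--(0,1)--(1.8,0)--(0,-1)--cycle;
    \draw (0,1)--(0,-1);
    \node at (-0.45,0) {$\sigma$};
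    \node at (0.6,0) {$\tau$};
    \node[above] at (0,1) {$f_1$};
    \node[below] at (0,-1) {$f_2$};
    \node at (0.3,-2) {(a)};
  \end{scope}
  \begin{scope}[xshift=4.4cm]
    \draw (-1.2,0)--(1.8,0);
    \foreach \x in {-1.2,0,0.6,1.2,1.8}{
      \draw (0,1)--(\x,0)--(0,-1);
      \node[dot] at (\x,0) {};
    }
    \node[left] at (-1.2,0) {$a_0$};
    \node[above left] at (0,0) {$a_1$};
    \node[right] at (1.8,0) {$a_4$};
    \node[above] at (0,1) {$f_1$};
    \node[below] at (0,-1) {$f_2$};
    \node at (0.3,-2) {(b)};
  \end{scope}
  \begin{scope}[xshift=8.2cm]
    \draw (0,0)--(3.6,0) (0,-0.7)--(3.6,-0.7);
    \foreach \i in {0,1,2,3}{
      \draw (1.2*\i,0)--(1.2*\i,-0.7);
      \node[dot] at (1.2*\i,0) {};
      \node[dot] at (1.2*\i,-0.7) {};
      \node at (1.2*\i,-1.3) {$L_{\i}$};
    }
    \draw[very thick] (0,0)--(1.2,0.8)--(2.4,0.8)--(3.6,0);
    \foreach \i in {1,2}{
      \node[dot] at (1.2*\i,0.8) {};
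      \node at (1.2*\i,1.1) {$v_{\i}$};
      \draw[dashed,rounded corners]
        (1.2*\i-0.3,-0.95) rectangle (1.2*\i+0.3,1.4);
    }
    \foreach \i in {0,3}{
      \draw[dashed,rounded corners]
        (1.2*\i-0.3,-0.95) rectangle (1.2*\i+0.3,0.3);
    }
    \node at (1.8,-2) {(c)};
  \end{scope}
\end{tikzpicture}
\caption{The case $d=2$, $\ell=3$. (a)~Two adjacent triangles. (b)~Their subdivision. (c)~The resulting tube, next to the path (bold) onto which it is folded in Section~\ref{sec:proof}. The dashed boxes are parts of the partition $\parts$ used there.}
\label{fig:stretch}
\end{figure}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:quadratic}}
\label{sec:proof}

Given a spanning subgraph $G$ of $\dual(\tri)$, call an edge of $\dual(\tri)$ \emph{missing} if it is not in $G$. We say that $G$ is a \emph{scaffold} of $\tri$ if the two ends of every missing edge are joined by a path in $G$. Both theorems rest on the following induction step.

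\begin{proposition}
\label{prop:step}
Let $\tri$ be a triangulation of a compact $d$-manifold, and let $G$ be a scaffold of $\tri$ with $m\geq1$ missing edges. Then some subdivision $\tri^+$ of $\tri$ has a scaffold $G^+$ with $m-1$ missing edges such that
\[
  \stww(G^+)\leq\max\{(d+1)^2,\stww(G)\}.
\]
\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:quadratic}]
Choose a spanning tree in each component of $\dual(\tri)$. These trees form a scaffold, and its strict twin-width is at most $d+1$ by Observation~\ref{obs:forest}. Apply Proposition~\ref{prop:step} until no edge is missing. The last scaffold is the whole dual graph of a subdivision $\tri^\ast$ of $\tri$, so
\[
  \tww(\dual(\tri^\ast))\leq\stww(\dual(\tri^\ast))\leq(d+1)^2.
\]
This proves Theorem~\ref{thm:quadratic}. For Theorem~\ref{thm:main}, take $\tri$ from Theorem~\ref{thm:exists}.
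\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Pick a missing edge $\sigma\tau$ and a path $\sigma=v_0,v_1,\ldots,v_\ell=\tau$ in~$G$.

\smallskip\noindent\emph{Stretching.}
Let $\tri^+$ be given by Lemma~\ref{lem:stretch} for this edge and this $\ell$. Let $G^+$ be the spanning subgraph of $\dual(\tri^+)$ formed by the edges of the tube and the edges of $G$, reattached as in the lemma. Its missing edges correspond to the $m-1$ missing edges of $G$ other than $\sigma\tau$. The ends of each of them are still joined by a path, because $\sigma$ and $\tau$ have become the cliques $L_0$ and $L_\ell$ of $G^+$. Hence $G^+$ is a scaffold of $\tri^+$.

\smallskip\noindent\emph{Folding.}
Define $\varphi\colon V(G^+)\to V(G)$ by sending each layer $L_i$ to $v_i$ and fixing every vertex outside the tube. Let $\parts$ be the partition into the fibers of this surjection. Its parts are $L_0$, $L_\ell$, the sets $L_i\cup\{v_i\}$ with $0<i<\ell$, and singletons. So each part has at most $d+1$ vertices.

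The map $\varphi$ sends every edge inherited from $G$ back to that edge of $G$. It sends an edge of the tube either to a single vertex $v_i$ or to a pair $v_iv_{i+1}$, which is already an edge of $G$. Therefore $G^+/\parts\cong G$. As a subgraph of $\dual(\tri^+)$, the graph $G^+$ has maximum degree at most $d+1$, and Observation~\ref{obs:quotient} with $k=\Delta=d+1$ gives the required inequality.
\end{proof}

\begin{remark}
\label{rem:size}
Suppose that $\tri$ has $n$ simplices of dimension $d$, and that we always pick a shortest path. There are at most $(d+1)n/2$ steps. Initially the ends of each missing edge are at distance less than $n$ in the scaffold. A step increases this distance by at most two, as a path needs at most one extra edge in each of $L_0$ and $L_\ell$. So every tube has at most $(d+2)n$ layers, and $\tri^\ast$ has $O(d^3n^2)$ simplices of dimension $d$.
\end{remark}

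\section{\texorpdfstring{Triangulations with dual graph of twin-width at most $d+2$}{Triangulations with dual graph of twin-width at most d+2}}
\label{sec:linear}

We keep the construction of Section~\ref{sec:proof} and specify the order in which the parts of $\parts$ are assembled. The order is the zipping of~\cite[Section 3]{BBD}, applied once for each of the $d$ parallel paths of the tube.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
In the notation of the proof of Proposition~\ref{prop:step}, it suffices to get from the singletons of $G^+$ to $\parts$ through quotients of maximum degree at most $d+2$. Indeed, this gives $\stww(G^+)\leq\max\{d+2,\stww(G)\}$, and the induction runs as before. Initially all degrees are at most $d+1$, and a merge cannot raise the degree of a part that is not involved in it. So we only have to bound the degree of each new part at the moment it is created.

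\smallskip\noindent\emph{Contracting the tube to a path.}
For $j=2,\ldots,d$ in turn, run through $i=0,\ldots,\ell$ and merge $\rho_{i,j}$ into the part containing $\rho_{i,1}$. The new part $\{\rho_{i,1},\ldots,\rho_{i,j}\}$ is adjacent to $d-j$ parts in $L_i$, to one part in $L_{i-1}$ if $i>0$, and to two parts in $L_{i+1}$ if $i<\ell$. If $0<i<\ell$, it has no other neighbors, so its degree is $d-j+3\leq d+1$. If $i\in\{0,\ell\}$, it has at most $j$ neighbors outside the tube by Lemma~\ref{lem:stretch}, so its degree is at most $(d-j)+2+j=d+2$.

\smallskip\noindent\emph{Merging the two paths.}
The quotient now consists of $G$, with $L_0$ and $L_\ell$ in the roles of $v_0$ and $v_\ell$, and an additional path $L_0,L_1,\ldots,L_\ell$. For $i=1,\ldots,\ell-1$ in turn, merge $L_i$ with $v_i$. At that moment $L_{i-1}$ already lies in the part representing $v_{i-1}$. So the new part is adjacent only to the parts representing the at most $d+1$ neighbors of $v_i$ in $G$, and to $L_{i+1}$. Its degree is thus at most $d+2$. After the last merge the partition is $\parts$.
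\end{proof}

\end{document}
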